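\documentclass[a4paper,11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\title{Surjective polynomials on continuous regular rings}
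\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50; Secondary 16S10, 16S32, 46L10}
\keywords{Continuous regular ring, noncommutative polynomial,
affiliated operator, L'vov--Kaplansky conjecture}

\begin{document}
\begin{abstract}
Thom and Wang proved that $xy-yx$ is surjective on every continuous
regular ring without nonzero abelian idempotents. We replace the
commutator by an arbitrary noncommutative polynomial. Call a polynomial
composite if it has the form $p(h)$, where $p$ is univariate of degree at
least two. We prove that every noncomposite polynomial is surjective on
the algebra of operators affiliated with a type $\mathrm{II}_1$ von
Neumann algebra. If the predual is separable, every composite polynomial
has meagre image. Over any field, the noncomposite polynomials are
exactly those that attain all transcendental elements of the rings
considered by Thom and Wang, and all nonzero multilinear polynomials and
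Lie polynomials are surjective on these rings.
\end{abstract}
\maketitle

\section{Introduction}

Let $\U(\M)$ be the algebra of operators affiliated with a von Neumann
algebra $\M$ of type $\mathrm{II}_1$. Kadison and Liu \cite{KL} asked
whether $AB-BA=1$ can be solved in $\U(\M)$. Thom and Wang
\cite[Theorem~1]{TW} showed that $AB-BA=a$ can be solved for every $a$,
in $\U(\M)$ and in any continuous regular ring without nonzero abelian
idempotents. We ask which other polynomials have this property.
For $f\in\K\langle x\rangle=\K\langle x_1,\ldots,x_d\rangle$ and a unital
algebra $R$ over the field $\K$, put $f(R)=\{f(X):X\in R^d\}$.

For multilinear $f$, the L'vov--Kaplansky conjecture predicts that
$f(M_n(\C))$ is a vector space. Vitas \cite{V2} proved this for $n$ large
in terms of the degree. He had earlier shown that nonzero multilinear
polynomials are surjective on algebras with a surjective inner
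derivation \cite{V1}. For general $f$ even the equation $f(X)=0$ is
difficult. In characteristic zero, Makar-Limanov \cite{ML} solved it in a
skew field of formal series, and Yan, Shen and Yang \cite{YSY} solved it
in matrices up to an error of arbitrarily small normalized rank.

\medskip

We say that a ring $R$ is \emph{of type II} if it is a nonzero continuous
von Neumann regular ring without nonzero abelian idempotents. An element
$a\in R$ is \emph{transcendental} if $q(a)$ is a unit for every monic
polynomial $q$ with central coefficients. A polynomial $f$ is
\emph{composite} if $f=p(h)$ with $h\in\K\langle x\rangle$, $p\in\K[t]$
and $\deg p\geq2$. In particular, constants are composite.

\begin{maintheorem}\label{thm:trans}
Let $\K$ be any field. A polynomial $f\in\K\langle x\rangle$ is
noncomposite if and only if, for every $\K$-algebra $R$ of type II, the
set $f(R)$ contains all transcendental elements of $R$.
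\end{maintheorem}

Every element of $R$ splits into transcendental elements and matrices
with central entries. Treating the latter gives the next theorem. The
theorem of Thom and Wang for algebras is the case $f=x_1x_2-x_2x_1$.

\begin{maintheorem}\label{thm:onto}
Let $\K$ be any field and let $R$ be a $\K$-algebra of type II. Then
$f(R)=R$ in each of the following cases.
\begin{enumerate}
\item[(a)] $f$ has degree exactly one in some variable. This includes all
nonzero multilinear polynomials.
\item[(b)] $f$ is a nonzero Lie polynomial.
\item[(c)] $f$ is noncomposite and its image in $\K[x_1,\ldots,x_d]$ is
not constant.
\end{enumerate}
\end{maintheorem}

For affiliated operators we obtain a complete classification.

\begin{maintheorem}\label{thm:aff}
Let $\M$ be a von Neumann algebra of type $\mathrm{II}_1$ and let
$f\in\C\langle x\rangle$.
\begin{enumerate}
\item[(a)] If $f$ is noncomposite, then $f(\U(\M))=\U(\M)$.
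\item[(b)] If $f$ is composite and $\M$ has separable predual, then
$f(\U(\M))$ is meagre in the measure topology.
\end{enumerate}
Thus, for separable predual, $f$ is surjective on $\U(\M)$ if and only if
it is noncomposite.
\end{maintheorem}

For example, in the separable case a generic affiliated operator has no
square root. The proof also shows that every nonconstant polynomial has
an exact zero in $\U(\M)$.

To prove Theorem~\ref{thm:trans}, we evaluate $f$ on block matrices whose
diagonal blocks are fixed and whose other blocks solve linear equations.
This scheme appears in \cite{TW,V2}, where $f$ is linear in the unknown.
For general $f$ we use perturbations whose nonlinear terms vanish.
Vol\v ci\v c's free Bertini theorem \cite{Vo} ensures that there are
enough of them (Section~\ref{sec:lines}). What remains is an obstruction
of determinant type. It vanishes because certain general linear groups
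are boundedly generated by elementary matrices
(Sections~\ref{sec:background} and~\ref{sec:trans}).
Theorem~\ref{thm:onto} follows in Section~\ref{sec:onto}.

For Theorem~\ref{thm:aff}, Section~\ref{sec:formal} represents Jordan
blocks as values of $f$ at Laurent series over a Weyl algebra, following
the method of \cite{ML,YSY}. In Section~\ref{sec:aff} we sum these series
at a weighted shift whose powers decay very fast. Meagreness comes from
an estimate for the Fuglede--Kadison determinant.

We do not decide whether every noncomposite polynomial is surjective on
every algebra of type II. Our results reduce that question to matrices
with central entries.

\section{Transcendental and matricial elements}\label{sec:background}

Let $R$ be a $\K$-algebra of type II with center $Z$. We use the following
standard facts; see \cite[Section~2]{TW} and \cite{G}. The ring $R$ is
unit-regular and self-injective on both sides. An injective or surjective
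endomorphism of a finitely generated projective module is therefore
bijective. A nonzero corner $eRe$ is of type II and has center $eZ$. The
sum of a family of principal right ideals is essential in its join.

Let $\Delta$ be the center-valued dimension, with $\Delta(x)=\Delta(xR)$.
Principal right ideals of equal dimension are isomorphic, and every
dimension between $0$ and $\Delta(I)$ is attained inside $I$. In
particular, for every $n$ we can write $R=M_n(S)$ with $S$ a corner. The
rank completion $\mathfrak C_\K$ of $\varinjlim M_{2^n}(\K)$ embeds
unitally into $R$ \cite[Lemma~2.4]{TW}. We write $\ker x$ for the right
annihilator of $x$.

The first lemma is an analogue of Amitsur's lemma on locally linearly
dependent operators.

\begin{lemma}\label{lem:indep}
Let $z\ne0$ be a central idempotent, and let $zx_1,\ldots,zx_n$ be
linearly independent over $zZ$. There is a nonzero principal right ideal
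$B\subseteq zR$ such that $(b_i)\mapsto\sum x_ib_i$ is injective on $B^n$.
\end{lemma}

\begin{proof}
We use induction, the case $n=0$ being trivial. Suppose that $eR$ works
for $x_1,\ldots,x_{n-1}$. If $x_ne'R\not\subseteq\sum_{i<n}x_ie'R$ for an
idempotent $e'\leq e$, take for $B$ a complement in $e'R$ of
$\{b\in e'R:x_nb\in\sum_{i<n}x_ie'R\}$.

Otherwise $x_ne=\sum_{i<n}x_ic_i$, where $c_i\in eRe$ and
$(e-e')c_ie'=0$ for all $e'\leq e$. Such elements are central in $eRe$;
see the proof of \cite[Lemma~4.1]{TW}. Write $c_i=z_ie$ with $z_i\in Z$,
and put $y=x_n-\sum_{i<n}z_ix_i$. Then $ye=0$, while $z'y\ne0$ for every
central idempotent $0\ne z'\leq z$. Choose $0\ne B_0\subseteq eR$ with
$n^2\Delta(B_0)\leq\Delta(y)$, and an idempotent $g$ with
$gR=\sum_{i<n}x_iB_0$. The right ideal $I=\bigcap_{i\leq n}\ker(gx_i)$
has codimension at most $n(n-1)\Delta(B_0)$, so
$\Delta(yI)\geq\Delta(B_0)$. Hence there is a homomorphism $v:B_0\to I$
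with $yv$ injective. For $b_i\in B_0$,
\[
 \sum_{i\leq n}x_i(1+v)b_i=\sum_{i<n}x_i(1+v)(b_i+z_ib_n)+yvb_n.
\]
If this is zero, multiplication by $g$ gives $b_i+z_ib_n=0$ for $i<n$.
Then $yvb_n=0$, so all $b_i$ vanish. Take $B=(1+v)B_0$.
\end{proof}

For irreducible rings, the ideas behind the next two lemmas go back to
von Neumann and Halperin; compare \cite{H,BS}.

\begin{lemma}\label{lem:cyclic}
If $a$ is transcendental and $n\geq1$, then $R=M_n(T)$ for a corner $T$,
in such a way that $a$ is the companion matrix of a monic polynomial in
$T[t]$.
\end{lemma}

\begin{proof}
Choose a maximal principal right ideal $B$ for which
$(b_i)\mapsto\sum_{0\leq i<n}a^ib_i$ is injective on $B^n$. Zorn's lemma
applies because injectivity can be tested on an essential submodule. Let
the image be $gR$, with $g$ idempotent. Suppose that $g\ne1$, and let $z$
be the central support of $1-g$. A nontrivial relation over $zZ$ between
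the elements $(1-g)a^i$ would give $z'(1-g)q(a)=0$ with $q$ monic and
$0\ne z'\leq z$. This is impossible since $q(a)$ is a unit.
Lemma~\ref{lem:indep}, applied to these elements, yields $B'$ such that
$B\oplus B'$ contradicts maximality. Thus $R=\bigoplus_{i<n}a^iB$, and we
take $T=\End(B)$.
\end{proof}

Call $a$ \emph{matricial} if it has central entries in some decomposition
$R=M_n(S)$. A \emph{splitting} of $a$ is an orthogonal family of nonzero
idempotents $e_\alpha$ that commute with $a$ and for which
$\bigoplus e_\alpha R$ is essential in $R$.

\begin{lemma}\label{lem:split}
Every $a\in R$ has a splitting in which each $e_\alpha a$ is
transcendental or matricial in $e_\alpha Re_\alpha$. For any splitting, if
$e_\alpha a\in f(e_\alpha Re_\alpha)$ for all $\alpha$, then $a\in f(R)$.
\end{lemma}

\begin{proof}
We first find one piece. Suppose that $a$ is not transcendental. Let
$q\in Z[t]$ be monic of least degree $n$ such that $Q=q(a)$ is not a unit.
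For some $j\geq1$,
\[
 Q^{j-1}\ker Q^j=\ker Q\cap Q^{j-1}R\not\subseteq Q^jR,
\]
since otherwise $\Delta(\ker Q^j)=j\Delta(\ker Q)$ for all $j$. Choose
idempotents with $gR=Q^jR$ and $hR=\ker Q^j$, and put
$x_i=(1-g)a^iQ^{j-1}h$ for $0\leq i<n$. A monic polynomial in $a$ of
degree less than $n$ is a unit and maps $hR$ onto itself. As in the
previous proof, the $x_i$ are therefore independent on the central
support of $x_0$. Apply Lemma~\ref{lem:indep} and replace $B$ by $hB$.
Then $0\ne B\subseteq\ker Q^j$, and
$\sum_{i<n}a^iQ^{j-1}b_i\in Q^jR$ with $b_i\in B$ forces all $b_i=0$.

Put $O=Z[t]/(q^j)$ and map $O\otimes_ZB$ to $R$ by
$r\otimes b\mapsto r(a)b$. The composite map to $R/Q^jR$ is injective: expand
in the basis $t^iq^l$ and multiply by a power of $q$ that leaves only the
lowest $l$. By regularity it splits over $R$. Since
$O\otimes_ZB\cong\Hom_Z(O,B)$ is a coinduced module, it also splits over
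$O\otimes_ZR$. We obtain a nonzero idempotent commuting with $a$, on whose
range $a$ is the companion matrix of $q^j$.

Now take a maximal orthogonal family of pieces $e_\alpha$ of the two
kinds. Let $I$ be the join of the $e_\alpha R$ and let
$I'=\bigcap(1-e_\alpha)R$. Essentiality gives $I\cap I'=0$. The same
argument for left ideals gives $I+I'=R$ on taking annihilators. Both
summands are invariant under $a$. If $I'\ne0$, the corresponding corner
contains a further piece. Hence $I=R$.

For the last assertion, self-injectivity extends the direct sum of the
given solutions to a tuple $X\in R^d$. Then $f(X)-a$ annihilates an
essential right ideal, so it is zero.
\end{proof}

Bernard and Schneider \cite{BS} bounded the commutator width of the unit
group of an irreducible ring of type II. We need a version with
coefficients. Its proof uses an infinite product as in \cite{HS}.

\begin{lemma}\label{lem:elementary}
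There is an absolute constant $\nu$ with the following property. Let $O$
be a finite product of algebras $\K[t]/(h)$ with $h\ne0$, and put
$\Lambda=R\otimes_\K O$. Every element of $\GL_2(\Lambda)$ is a product of
$\nu-1$ elementary matrices.
\end{lemma}

\begin{proof}
Since $O$ is a Frobenius algebra, $\Lambda\cong\Hom_R(\Lambda,R)$ is right
self-injective. It is directly finite, being a subring of a matrix ring
over $R$. Modulo its radical it is regular, right self-injective
\cite[Theorem~13.1]{Lam} and directly finite, hence unit-regular
\cite[Theorem~9.17]{G}. Thus $\Lambda$ has stable rank one. By row
reduction, every element of $\GL_2(\Lambda)$ is a product of five
elementary matrices and a matrix $\diag(1,g)$. If $g$ is a group
commutator, then $\diag(1,g)$ is a product of three matrices
$\diag(w,w^{-1})$, and so of eighteen elementary matrices. It remains to
bound the commutator width of $\Lambda^\times$.

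For an idempotent $e\in R$, let $G(e)$ be the unit group of $e\Lambda e$,
extended by $1-e$. Every nonzero corner of $R$ contains a unit $u$ with
$u-1$ a unit, for instance the companion matrix of $t^2-t+1$. Elementary
matrices over $e\Lambda e$ are therefore commutators. Consequently, for
equivalent orthogonal idempotents $e,e'$, every element of $G(e+e')$ is a
product of five commutators in $G(e+e')$ and an element of $G(e')$.

Choose orthogonal idempotents $e_k$ with $\Delta(e_k)=2^{-k}$, $k\geq1$.
A given unit $g$ is a product of five commutators and some $g_1\in G(e_1)$.
Given $g_k\in G(e_k)$, move it first into one half of $e_k$ and then into
$e_{k+1}$. This gives $g_{k+1}\in G(e_{k+1})$ such that
$c_k=g_kg_{k+1}^{-1}$ is a product of ten commutators in
$G(e_k+e_{k+1})$. Infinite block diagonal sums exist in $R$, and hence in
$\Lambda$. Both factors of
$g_1=\bigl(\prod_{k\text{ odd}}c_k\bigr)\bigl(\prod_{k\text{ even}}c_k\bigr)$
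are block diagonal, so each is a product of ten commutators.
\end{proof}

\section{Transversal lines}\label{sec:lines}

Let $f$ be noncomposite of degree $D$, with top homogeneous component
$f_D$. We may assume $d\geq2$. The free Bertini theorem
\cite[Theorem~A]{Vo}, valid over every field, says that $f-\lambda$ is
irreducible in $\overline\K\langle x\rangle$ for all but finitely many
$\lambda\in\overline\K$.

For tuples $X,X',W$ of $m\times m$ matrices, define $\partial f$ by
\[
 f\begin{pmatrix}X&W\\0&X'\end{pmatrix}
 =\begin{pmatrix}f(X)&\partial f(X,X')[W]\\0&f(X')\end{pmatrix}.
\]
Call $(X,X')$ \emph{transversal} if the linear map
$(W,Y)\mapsto\partial f(X,X')[W]+f(X)Y-Yf(X')$ is onto $M_m$.

\begin{lemma}\label{lem:codim}
Let $m$ be a sufficiently large prime and put $\V=M_m(\overline\K)^d$.
Then $\det f_D$ is not identically zero on $\V$, and the nontransversal
pairs form a closed set of codimension at least two in $\V\times\V$.
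\end{lemma}

\begin{proof}
\emph{Eigenvalues.} By Amitsur's theorem, generic $m\times m$ matrices
generate a division algebra of degree $m$ \cite[Section~3.2]{Ro}; compare
\cite{BV} for its use in this context. There are no identities of degree
less than $2m$. So for any size $m>D$, at the generic point $X$ of $\V$,
the matrix $f_D(X)$ is invertible and $f(X)$ is not central. The first
fact implies that no eigenvalue of $f(X)$ lies in $\overline\K$. If $m$ is
a prime other than the characteristic, the second implies that the
characteristic polynomial is irreducible and separable over the center.

Algebraic dependence over $\overline\K$ is a Galois invariant equivalence
relation on the $m$ eigenvalues. It has either one class or $m$ classes.
In the first case all characteristic polynomials of values of $f$ on $\V$
would lie on a curve. But tuples with two diagonal blocks of sizes greater
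than $D$ give a two-dimensional family. Hence the eigenvalues at the
generic point are simple and pairwise algebraically independent.

\emph{Eigenvectors.} We claim that, for $X$ in a dense open subset of $\V$
and every eigenvector $v$ of $f(X)$, the vectors $w(X)v$ are linearly
independent as $w$ runs through the words of length less than $D$.

Order the words of length at most $D$ by length and then
lexicographically. Given any pair $(X,v)$ with $v\ne0$, call $w$
\emph{dependent} if $w(X)v$ is in the span of the $u(X)v$ with $u<w$. Left
multiples of dependent words are dependent. Call a dependent word
\emph{minimal} if it has no dependent proper suffix.

Fix the set $\mathcal I$ of independent words and two minimal words
$w_1,w_2$. The vectors $u(X)v$, $u\in\mathcal I\cup\{w_1,w_2\}$, can be
prescribed freely, subject to the independence of those with
$u\in\mathcal I$. Indeed, this prescribes each $X_i$ on an independent
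set, and leaves an affine space of fixed dimension. Relations with given
coefficients for $w_1$ and $w_2$ thus cut out a set of codimension $2m$.
The number of coefficients is bounded by a constant $C=C(d,D)$. So the
pairs $(X,v)$ with two minimal words form a set of dimension at most
$\dim\V-m+C$. If $m>C$, a general $X$ belongs to no such pair.

For general $X$, moreover, $f-\lambda$ is irreducible for each eigenvalue
$\lambda$ of $f(X)$. If $v$ is a corresponding eigenvector, there is
exactly one minimal word. Let $h_0$ be a relation with this leading word.
Cancelling leading words shows that every $h$ of degree at most $D$ with
$h(X)v=0$ is a left multiple of $h_0$. For $h=f-\lambda$, irreducibility
gives $\deg h_0=D$. This proves the claim. Reversing words gives the same
statement for left eigenvectors.

\emph{Conclusion.} Suppose that $(X,X')$ is the generic point of a
component of codimension at most one of the nontransversal set. Then
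$f(X)$ and $f(X')$ have a common eigenvalue $\lambda$. At least one of
$X,X'$ is generic in $\V$, so $\lambda$ is transcendental. Therefore
\[
 2\dim\V-1\leq\trdeg(X,X')\leq\trdeg X+\trdeg X'-1,
\]
and both tuples are generic. A second common eigenvalue would lower the
right side by one more, so there is none. The image of
$Y\mapsto f(X)Y-Yf(X')$ is thus the kernel of $Y\mapsto v^*Yv'$, where
$v^*$ is a left eigenvector of $f(X)$ and $v'$ is a right eigenvector of
$f(X')$. If $x_i$ occurs in $f$, the part of $\partial f$ involving $W_i$
is a nonempty sum $\sum_lh_l(X)W_ih_l'(X')$, with linearly independent
$h_l$ and nonzero $h_l'$ of degree less than $D$. By the claim, the rows
$v^*h_l(X)$ are independent and the columns $h'_l(X')v'$ are nonzero. So
$v^*\partial f(X,X')[W]v'\ne0$ for some $W$. The pair is transversal, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:lines}
For every $N$ there are $m$ and tuples
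$X^r(z)=X^r_0+zX^r_1\in M_m(\K[z])^d$, $1\leq r\leq N$, such that each
$f_D(X_1^r)$ is invertible and, for $r\ne s$, the pair $(X^r(z),X^s(z'))$
is transversal for all but finitely many $(z,z')\in\overline\K^2$.
\end{lemma}

\begin{proof}
Evaluation of a pair of parametrized lines at $(z,z')$ is a trivial
fibration over $\V\times\V$. By Lemma~\ref{lem:codim}, the preimage of the
nontransversal set has dimension at most that of the space of pairs of
lines. The pairs with the required properties therefore contain a dense
open set $\mathcal G$, which we take to be symmetric. This suffices if
$\K$ is infinite.

If $\K$ is finite, take $\mathcal G$ Galois invariant as well. Choose
lines over $\overline\K$ successively in the projection of $\mathcal G$,
so that each forms a pair in $\mathcal G$ with every conjugate of each
earlier line. They are defined over a finite extension. Restriction of
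scalars replaces each line by the direct sum of its conjugates, and
transversality can be checked summand by summand.
\end{proof}

\section{Every transcendental element is a value}\label{sec:trans}

For a $\K$-algebra $S$ and square matrices over $S\otimes_\K\K(t)$, write
$P\sim P'$ if their cokernels are isomorphic. Recall that $1-xy\sim1-yx$
for rectangular matrices $x,y$.

\begin{proposition}\label{prop:realize}
Let $f$ be noncomposite and $N\geq2$. There are integers $k,c\geq1$ and a
nonzero $\pi\in\K[t]$ such that, for every large $L$, there are
$A_1,\ldots,A_N\in M_k(\K[t])$ with the following properties.
\begin{enumerate}
\item Each $A_r$ has degree $L$, invertible leading coefficient, and
determinant prime to $\pi$.
\item Let $S$ be a $\K$-algebra, let $u_r,v_r\geq0$ be integers with
$u_r+v_r=L-2c$, and let $P$ be an $N\times N$ block matrix with
\[
 P_{rr}=A_r,\qquad P_{rs}=\pi Y_{rs},\quad Y_{rs}\in M_k(S[t]),\quad
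 \deg Y_{rs}\leq u_r+v_s\quad(r\ne s).
\]
Then $P\sim t-b$ for some $b\in f(M_{NkL}(S))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the lines of Lemma~\ref{lem:lines}, and put $k=mD$ and
$F_r(z)=f(X^r(z))$. Let $V_r$ and $V_r^*$ be the spaces of columns and rows
of length $m$ over $\K[z]$, on which $t$ acts as multiplication by $F_r$.

The matrix $F_r$ has degree $D$ and invertible leading coefficient. So the
vectors $z^ie_j$, $0\leq i<D$, form a $\K[t]$-basis of $V_r$. It gives
identifications
\[
 V_r=\K[t]^k,\qquad \K((z^{-1}))^m=\K((t^{-1}))^k,\qquad
 z^{De-1}\K[[z^{-1}]]^m=t^{e-1}\K[[t^{-1}]]^k\quad(e\in\mathbb Z).
\]
The functionals $\xi\mapsto\res_z(w\xi)$, $w\in V_r^*$, are exactly the
continuous functionals on $\K((z^{-1}))^m$ that vanish on $V_r$. Here
$\res_z$ is the coefficient of $z^{-1}$. The same description in the
variable $t$ identifies $V_r^*$ with the $\K[t]$-module of rows of length
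$k$. For both rows and columns, $\deg_z<De$ is equivalent to $\deg_t<e$.

\emph{The linear equations.} For $r\ne s$, let $\Theta$ be the composite of
$\partial f(X^r(z),X^s(z'))$ with the quotient map
\[
 M_m(\K[z,z'])=V_r\otimes_\K V_s^*\longrightarrow
 V_r\otimes_{\K[t]}V_s^*=M_k(\K[t]).
\]
It is $\K[z,z']$-linear. Its cokernel is supported at the finitely many
nontransversal points, and so is annihilated by some nonzero $h(z)$. The
$\K[t]$-submodule $hV_r$ has finite codimension, so it contains $\pi V_r$
for some $\pi\ne0$. Thus the image of $\Theta$ contains $\pi M_k(\K[t])$.
Choose one $\pi$ for all $r\ne s$.

For each matrix unit of $M_k(\K)$, fix a preimage of $\pi$ times that unit.
Choose $c$ so that all these preimages, for all $r\ne s$, have degree at
most $D(c-2)$ in each variable. A matrix of $t$-degree at most $u$ is a
combination of matrix units with coefficients in $\K[z]$ of degree less
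than $D(u+1)$, and likewise for $z'$. If $\deg_tY\leq u+v$, division in
$V_s^*$ gives $Y=(z')^{Dv}Y'+Y''$ with $\deg_tY'\leq u$ and $\deg_tY''<v$.
Expand $Y'$ over $\K[z]$ and $Y''$ over $\K[z']$. We obtain
\begin{equation}\label{eq:bidegree}
 \pi Y=\Theta(W),\qquad \deg_zW<D(u+c-1),\qquad\deg_{z'}W<D(v+c-1).
\end{equation}

\emph{The diagonal blocks.} For large $L$ choose a monic $g_r\in\K[z]$ of
degree $DL$ prime to the nonzero polynomial $\det\pi(F_r(z))$. Let $A_r(t)$
be the matrix of multiplication by $g_r$ on $V_r$. It maps
$\K[[t^{-1}]]^k$ onto $t^L\K[[t^{-1}]]^k$, and $\pi(t)$ is invertible on
$H_r=V_r/g_rV_r$. This proves (1).

The space $H_r$ has dimension $kL$, and $X^r(z)$ acts on it. Let $X$ be the
direct sum of these tuples. There is a pairing
\[
 \langle w,\xi\rangle=\res_z(w\xi/g_r)=\res_t(wA_r^{-1}\xi),
 \qquad w\in V_r^*,\ \xi\in H_r.
\]
We let $\xi\otimes w\in V_r\otimes_\K V_s^*$ act as the operator
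$\xi\langle w,\cdot\rangle:H_s\to H_r$. This respects left multiplication
by $X^r(z)$ and right multiplication by $X^s(z')$.

\emph{The perturbation.} Extend scalars to $S$. Choose $W_{rs}$ as in
\eqref{eq:bidegree}, with $(u,v)=(u_r,v_s)$ and
$\Theta(W_{rs})=-\pi Y_{rs}$, and put $W_{rr}=0$. Let $W$ be the resulting
tuple of operators on $\bigoplus_rH_r\otimes S$. Suppose that
$\deg_zw<D(v_r+c-1)$, that $\deg_z\xi<D(u_r+c-1)$, and that $h$ is a word
of length at most $D$. Then $wh(X^r(z))\xi$ has degree at most $DL-2$, so
$\langle w,h(X^r)\xi\rangle=0$. Hence all terms of $f(X+W)$ with two or
more factors from $W$ vanish. We get
\[
 b:=f(X+W)=f(X)+E,
\]
where $E_{rs}$ is given by the tensor
$\partial f(X^r(z),X^s(z'))[W_{rs}]$. Its degrees in $z$ and $z'$ are less
than $D(u_r+c)$ and $D(v_s+c)$.

Let $U$ be block diagonal with blocks $(I_k,tI_k,\ldots,t^{u_r+c-1}I_k)$,
and let $U'$ be block diagonal with blocks
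$(I_k,tI_k,\ldots,t^{v_r+c-1}I_k)^{\mathsf T}$. Let $B$ be the map into
$\bigoplus H_r$ given by the columns of $U$, and let $C$ be the pairing
with the rows of $U'$. The degree bounds give a matrix $Q$ over $S$ with
\[
 E=BQC,\qquad UQU'=A-P,\qquad\text{where }A=\diag(A_1,\ldots,A_N).
\]
Since $U'A^{-1}U$ involves only negative powers of $t$,
\[
 C(t-f(X))^{-1}B=\sum_{e\geq0}t^{-e-1}\res_t(t^eU'A^{-1}U)=U'A^{-1}U.
\]
Both $t-f(X)$ and $A$ are invertible over $\K(t)$. Therefore
\[
 t-b\sim1-QC(t-f(X))^{-1}B=1-QU'A^{-1}U\sim A-UQU'=P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans} for noncomposite $f$]
Let $a\in R$ be transcendental. Apply Proposition~\ref{prop:realize} with
$N=2\nu$, where $\nu$ comes from Lemma~\ref{lem:elementary}. Put
$\kappa=2c+\deg\pi$ and $L=\ell\kappa$, with $\ell\geq3$ large. By
Lemma~\ref{lem:cyclic} we can write $R=M_{\nu L}(T)$ and $T=M_{2k}(S)$, so
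that $a$ is the companion matrix of a monic $\chi\in T[t]$. Then $t-a$ is
equivalent over $T[t]$ to $\diag(\chi,1,\ldots,1)$.

We regard $A_r$ and $\chi$ as forms in $t_0,t_1$ of degrees $L$ and $\nu L$,
where $t=t_1/t_0$. Put $\omega=t_0^\kappa\pi(t_1/t_0)$,
$\gamma=\omega^\ell$, and
\[
 O=\K[t]/(\pi^\ell)\times\K[t_0]/(t_0^{2c\ell}).
\]
For a form $h$, let $\bar h=(h(1,t),h(t_0,1))$ be its class over $O$. This
assignment is multiplicative. On forms of a given degree at least $L$, its
kernel consists of the multiples of $\gamma$, and it is onto because
$\dim O=L$. The classes $\bar A_r$ are invertible. So is $\bar\chi$, because
$\chi$ is monic and $\pi(a)$ is a unit.

Put $\delta_j=\diag(A_{2j-1},A_{2j})$ for $1\leq j\leq\nu$. Apply
Lemma~\ref{lem:elementary} to $\Lambda=M_k(S)\otimes O$. Conjugation by
invertible diagonal matrices preserves elementary matrices, so
\[
 \bar\chi=\bar\delta_1(\varepsilon_2\bar\delta_2)\cdots
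 (\varepsilon_\nu\bar\delta_\nu)
\]
with elementary $\varepsilon_j\in\GL_2(\Lambda)$. Put $\alpha_1=\delta_1$.
For $j\geq2$, lift $\varepsilon_j\bar\delta_j$ to a block triangular form
$\alpha_j$ of degree $L$ with diagonal $\delta_j$. Then
$\chi-\alpha_1\cdots\alpha_\nu=\gamma\chi_2$ for a form $\chi_2$. Since the
$\bar\alpha_j$ are invertible, we can successively choose forms $y_j$ of
degree $L$ with
$\chi_j-y_j\alpha_{j+1}\cdots\alpha_\nu=\gamma\chi_{j+1}$, ending with
$y_\nu=\chi_\nu$. Thus
\[
 \chi=\alpha_1\cdots\alpha_\nu+
 \sum_{j=2}^\nu\gamma^{j-1}y_j\alpha_{j+1}\cdots\alpha_\nu.
\]
After setting $t_0=1$, elimination with the central pivots $-\gamma$ gives
\[
 P^0=\begin{pmatrix}
 \alpha_1&y_2&\cdots&y_\nu\\
 -\gamma&\alpha_2\\
 &\ddots&\ddots\\
 &&-\gamma&\alpha_\nu
 \end{pmatrix}\sim\chi\sim t-a.
\]

View $P^0$ as an $N\times N$ matrix of $k\times k$ blocks. Put $e_1=e_2=2$.
For $j\geq2$, put $(e_{2j-1},e_{2j})=(1,0)$ if $\alpha_j$ is upper
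triangular, and $(0,1)$ otherwise. The matrix
$P_{rs}=\omega^{e_r-e_s}P^0_{rs}$ is conjugate to $P^0$ over $\K(t)$, and
its diagonal blocks are the $A_r$. Every other block is a form of degree
$L+\kappa(e_r-e_s)$ divisible by $\omega$. Proposition~\ref{prop:realize}
therefore applies with $u_r=\kappa e_r$ and $v_r=L-2c-\kappa e_r$. It gives
$b\in f(R)$ with $t-b\sim t-a$.

Let $H_a$ and $H_b$ denote $S^{NkL}$, with $t$ acting as $a$ and $b$
respectively. The module $H_a$ is already a $\K(t)$-space, so
$H_b\otimes_{\K[t]}\K(t)\cong H_a$. Hence there is $g\in R$ with $gb=ag$
whose image spans $H_a$ over $\K(t)$. This image is a finitely generated
projective $S$-module invariant under $a$. Every nonzero element of $\K[t]$
acts on it injectively, and so bijectively. The image is therefore all of
$H_a$. Thus $g$ is a unit and $a=gbg^{-1}\in f(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans} for composite $f$]
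We construct $R$ and a transcendental $a\in R$ that is not in $p(R)$ for any
$p\in\K[t]$ of degree $m\geq2$. We may assume that $\K$ is algebraically
closed. Let $n$ run through the powers of a prime other than the
characteristic, and put
\[
 R_n=\End_{\K(t^n)}\K(t)\cong M_n(\K(t^n)).
\]
The inclusions between these rings preserve normalized rank. The rank
completion $R$ of their union is simple and of type II
\cite[Chapter~19]{G}. Let $a$ be multiplication by $t$. It is a unit and,
as a companion matrix in $R_n$, lies within $1/n$ of a nilpotent. Since the
center of $R$ is a field, $a$ is transcendental.

Suppose that $p(b)=a$. Choose $n$ and $T\in R_n$ within
$\epsilon<1/(11m)$ of $b$. As $b$ commutes with $\K(t)$, the matrix
$[T,\phi]$ has rank at most $2\epsilon n$ for all $\phi\in\K(t)$. Extend
scalars from $\K(t^n)$ to $\K(t)$ and diagonalize $a=\diag(\zeta^it)$, with
$\zeta$ a primitive $n$th root of unity. By Zariski density the rank bound
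holds for every diagonal $\phi$. So every submatrix $T[I,J]$ with
$I\cap J=\emptyset$ has rank at most $2\epsilon n$.

Choose a maximal invertible submatrix of this kind. Then
$T-T[\cdot,J]\,T[I,J]^{-1}T[I,\cdot]$ is diagonal outside the rows and
columns in $I\cup J$. Hence $T$ differs from a diagonal matrix $T'$ in rank
at most $10\epsilon n$, and $p(T')-a$ has rank at most $11m\epsilon n<n$.
Some diagonal entry $r\in\K(t)$ of $T'$ therefore satisfies
$p(r)=\zeta^it$. Comparing degrees of rational functions gives a
contradiction.
\end{proof}

\section{Multilinear polynomials and Lie polynomials}\label{sec:onto}

Call a $\K$-algebra \emph{admissible} if it has a unital homomorphism to
$\mathfrak C_\K$. Matrix algebras over admissible algebras are admissible.
So are tensor products, since the even and odd tensor factors of the
dyadic tower give two commuting copies of $\mathfrak C_\K$. In
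characteristic zero, the quotient division ring of the Weyl algebra
$A_1(\K)$ is admissible \cite[Corollary~2]{TW}. In every characteristic
$\K(z)$ is admissible, because the proof of \cite[Theorem~3.2]{TW}
constructs a unit that is a limit of nilpotents.

\begin{lemma}\label{lem:curve}
Let $\mathcal A$ be admissible. Suppose that $f(X(s))=p(s)$ for some
$X(s)\in\mathcal A[s]^d$ and some nonconstant $p\in\K[s]$. Then $f$ attains
every matricial element of every $\K$-algebra of type II.
\end{lemma}

\begin{proof}
Let $R=M_n(S)$ and $a\in M_n(Z)$. Write $S=M_e(S')$ with $e=\deg p$. The
block companion matrix of a monic scalar multiple of $p(s)-a$ is an element
$b\in M_{ne}(Z)$ with $p(b)=a$. Map $\mathcal A$ into $S'$, which commutes
with $b$. Then $f(X(b))=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
The degree in one variable is additive on products. So is the
Poincar\'e--Birkhoff--Witt degree on $\K\langle x\rangle$, the enveloping
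algebra of the free Lie algebra. In (a) and (b), one of these degrees of
$f$ equals one, so $f$ is noncomposite. By Theorem~\ref{thm:trans} and
Lemma~\ref{lem:split}, it remains to verify the hypothesis of
Lemma~\ref{lem:curve}. In case (c), take $X_i(s)=s^{n^i}$ with $n$ large.

(a) Write $f=f_0+\sum_lh_lx_dh_l'$, where $f_0,h_l,h_l'$ do not involve
$x_d$ and $\theta=\sum h_l\otimes h_l'\ne0$. Let $\theta(X,X')$ be the
operator $Y\mapsto\sum h_l(X)Yh_l'(X')$ on $M_m$, with $m\geq\deg f$. Its
determinant is a nonzero polynomial in $X,X'$. It suffices to check this
for the lexicographically largest bihomogeneous component of $\theta$. On
cyclic shifts with independent indeterminate weights, that component is a
monomial matrix with nonzero entries. Substituting $z^{n^i}$ for the $i$th
coordinate, with $n$ large, we obtain a tuple $X(z)$ over $\K[z]$ with
$\det\theta(X(z),X(z'))\ne0$.

Let $\mathcal D=\bigoplus_j\K(z)\partial^{(j)}$ be the ring of differential
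operators on $\K(z)$, where $\partial^{(j)}$ is the $j$th Hasse derivative.
Let $\K(z)$ act on $\mathcal D$ from the left, and let $z'$ act as right
multiplication by $z$. Since $[\partial^{(j)},z]=\partial^{(j-1)}$, the
operator $z'-z$ is surjective and locally nilpotent. Every nonzero element
of $\K[z,z']$ therefore acts surjectively, and $\theta(X(z),X(z'))$ is
surjective on $M_m(\mathcal D)$. Choose preimages $Y_0$ of $-f_0(X(z))$ and
$Y_1$ of $1$. Then $f(X(z),Y_0+sY_1)=s$. In characteristic zero,
$\mathcal D$ lies in the Weyl division ring. In positive characteristic,
the finitely many operators involved lie in
$\End_{\K(z^q)}\K(z)\cong M_q(\K(z^q))$ for a power $q$ of the
characteristic. Both algebras are admissible.

(b) Let $n$ be the lowest degree occurring in $f$, and let $\mathfrak g$ be
the free nilpotent Lie algebra of class $n$ on $x_1,\ldots,x_d$. In
$U(\mathfrak g)[s]$ we have $f(sx)=s^nc$, where $c\in\mathfrak g$ is
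nonzero and central. Choose a maximal ideal of
$U(\mathfrak g)\otimes\overline\K$ containing the central nonunit $c-1$. In
characteristic zero the quotient is a Weyl algebra
$A_1(\overline\K)^{\otimes r}$ with $r\geq0$ \cite[Theorem~4.7.9]{D}. In
positive characteristic it is a matrix algebra over $\overline\K$, since
the enveloping algebra is finite over its center. The images of the $x_i$
are defined over a finite extension of $\K$, which embeds into a matrix
algebra over $\K$. They therefore lie in an admissible algebra, and there
$f(sx)=s^n$.
\end{proof}

\section{Formal solutions in characteristic zero}\label{sec:formal}

We use a symbol product, Newton's method and normal ordering, as in
\cite{ML,YSY}. We need an exact solution whose exponents have bounded
denominators, together with a nilpotent deformation of it. Write $J_n$ for
the nilpotent Jordan block of size $n$.

\begin{proposition}\label{prop:formal}
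Let $\LL$ be a countable algebraically closed field of characteristic zero,
let $f\in\LL\langle x\rangle$ be nonconstant, and let $\lambda\in\LL$ and
$j\geq1$. There are a countable field $E\supseteq\LL$, an integer $e\geq1$
and a tuple $X$ over $M_{ej}(A_1(E))((T))$ with $f(X)=\lambda+J_{ej}^e$.
\end{proposition}

Consider fields over $\LL$ with two commuting derivations
$\partial_1,\partial_2$ that vanish on $\LL$. Let $E\{u\}$ be the
polynomial ring in the variables $\partial_1^i\partial_2^lu$. We use the
classical existence of general solutions, proved in this form in
\cite[Section~4]{YSY}. If $P\in E\{u\}$ is irreducible, and $Q$ is not
divisible by $P$ and has differential order at most that of $P$, then
$P(c)=0\ne Q(c)$ for some $c$ in a differential extension of $E$. By
iteration, fix a countable $E\supseteq\LL$ in which every such system has
a solution. Put $\Psi=\bigcup_nE((\hbar^{1/n}))$, where $\hbar$ is a
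constant for both derivations.

\begin{lemma}\label{lem:newton}
Let $G\in E\{u\}((\hbar^{1/n}))$ have bounded degree in the variables
$\partial_1^i\partial_2^lu$, and suppose that one of them occurs in $G$.
Then $G$ has a zero in $\Psi$.
\end{lemma}

\begin{proof}
Subscripts denote homogeneous components. Replace $u$ by $\hbar^{-r}u$ with
$r$ large, multiply by a power of $\hbar$, and rename $\hbar^{1/n}$. It then
suffices to prove the following claim. If $G\in E\{u\}[[\hbar]]$ and the
lowest homogeneous component of $\bar G=G\bmod\hbar$ has degree $m\geq1$,
then $G$ has a zero of positive order in $\Psi$.

For $m=1$, solving linear differential equations one after another gives a
zero in $\hbar E[[\hbar]]$. Let $m>1$. Choose a monomial $u^\alpha$ of
degree $m-1$ such that the partial derivative
$\partial^\alpha\bar G_m$ with respect to its variables is nonzero. The
case $m=1$ gives a zero of $\partial^\alpha G$ in $\hbar E[[\hbar]]$. After
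translation by this zero, $u^\alpha$ does not occur in $G$, and $\bar G$ is
unchanged. We may assume $G(0)\ne0$. Put
\[
 r=\min_{i<m}\frac{\ord_\hbar G_i}{m-i}>0,\qquad
 G'(u)=\hbar^{-mr}G(\hbar^ru).
\]
This is a power series in a root of $\hbar$. Its reduction $g$ has top
component $\bar G_m$, is not homogeneous, and does not contain $u^\alpha$.

Write $g=P^{m'}Q$, where $P$ is an irreducible factor of largest
differential order and $P\nmid Q$. If $m'=m$, then $g$ is a scalar multiple
of $(l(u)+\beta)^m$ with $l$ linear and $\beta\ne0$. This contains
$u^\alpha$, because $\partial^\alpha l^m\ne0$. So $m'<m$. Choose a zero
$c\in E$ of $P$ at which $Q$ and some first partial derivative of $P$ are
nonzero. The lowest component of $g(c+u)$ has degree $m'$, and induction
applies to $G'(c+u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
Use the associative product
\[
 a\star b=\sum_{k\geq0}\frac{\hbar^k}{k!}\,\partial_2^ka\;\partial_1^kb,
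\]
and let $G(u)$ be the value of $f$ at $x_i=\partial_1^iu$ for this product.
We claim that $G$ has degree exactly $D=\deg f$. Substitute
$u=\varepsilon_1+\cdots+\varepsilon_D$, where
$\partial_1\varepsilon_l=a_l\varepsilon_l$ and
$\partial_2\varepsilon_l=b_l\varepsilon_l$ with indeterminate constants
$a_l,b_l$. The coefficient of $\varepsilon_1\cdots\varepsilon_D$ is
\[
 \sum_{\sigma\in S_D}\phi(a_{\sigma(1)},\ldots,a_{\sigma(D)})
 \exp\Bigl(\hbar\sum_{l<l'}b_{\sigma(l)}a_{\sigma(l')}\Bigr).
\]
Here $\phi\ne0$ is obtained from $f_D$ by replacing
$x_{i_1}\cdots x_{i_D}$ with $a_1^{i_1}\cdots a_D^{i_D}$. The exponents are
distinct, so the sum is nonzero.

By Lemma~\ref{lem:newton} there is $u_0\in\Psi$ with $G(u_0)=\lambda$. Let
$H(\eta)$ be the lowest nonzero homogeneous component of
$G(u_0+\eta)-\lambda$, and let $e\geq1$ be its degree. Choose
$\eta_0\in\Psi$ with $H(\eta_0)=1$. The linearization of $H$ at $\eta_0$
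takes the value $e$ at $\eta_0$. It is therefore nonzero, and surjective on
$\Psi$ by the same lemma. For a central constant $s$ we can thus choose
finitely many $\eta_i\in\Psi$ successively so that
\[
 G\bigl(u_0+s(\eta_0+s\eta_1+s^2\eta_2+\cdots)\bigr)\equiv\lambda+s^e
 \pmod{s^{ej}}.
\]

All the series chosen lie in one field $E((\hbar^{1/n}))$. Let $x,y$
generate $A_1(E)$, with $yx-xy=1$. By the Leibniz rule and the normal
ordering formula in the Weyl algebra,
\[
 c\,\hbar^{r/n}\longmapsto
 \sum_{i,l\geq0}\frac{\partial_1^i\partial_2^lc}{i!\,l!}\,
 x^iy^l\,T^{2r+n(i+l)}\qquad(c\in E)
\]
defines an $\LL$-algebra homomorphism
$(E((\hbar^{1/n})),\star)\to A_1(E)((T))$. Apply it and put $s=J_{ej}$.
\end{proof}

\section{Affiliated operators}\label{sec:aff}

The algebra $\U(\M)$ is of type II, and its nonzero corners are isomorphic
to algebras $\U(p\M p)$; see \cite[Section~6]{TW}. By Lemma~\ref{lem:split}
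we may cut by central projections and assume that $\M$ has a faithful
normal tracial state $\tr$. Then $\U(\M)$ is a complete metrizable
topological algebra for convergence in measure. Its center is the algebra
$L^0$ of measurable functions on a probability space.

Monic polynomials over $L^0$ split into linear factors. The polynomial $q$
in the proof of Lemma~\ref{lem:split} is therefore linear, and the
matricial pieces found there have the form $\lambda+J_j$ with $\lambda$
central.

\begin{lemma}\label{lem:sum}
Let $\R\subseteq\M$ be a unital hyperfinite $\mathrm{II}_1$ subfactor and
put $\N=\R'\cap\M$. If $a\in\U(\N)$ is a value of $f$ on the ring
$\U(\N)((T))$ of formal Laurent series, then $a\in f(\U(\M))$.
\end{lemma}

\begin{proof}
Let $f(X)=a$, where $X=\sum_{k\geq-k_0}X_kT^k$ and $k_0\geq0$. Let
$X^{(n)}$ be the sum over $k\leq n$, and put $n_0=k_0\deg f$. The Laurent
polynomial $f(X^{(n)})-a$ involves only exponents greater than $n-n_0$.
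Choose a projection $p_n\in\N$ with $\tr(1-p_n)\leq2^{-n}$ such that its
coefficients, and the members of the tuple $X_n$, become bounded on right
multiplication by $p_n$. Let $C_n$ be the sum of the resulting norms.

Realize $\R$ as the crossed product of $L^\infty(\mathbb Z_2)$ by the
dyadic odometer, with implementing unitary $\sigma$. Given
$1\geq\epsilon_0\geq\epsilon_1\geq\cdots>0$, let $h$ take the value
$\epsilon_i$ on the elements of valuation $i$. The contraction
$\tau=\sigma h$ is invertible in $\U(\R)$. Any $2^i$ consecutive points of
an orbit include one of valuation at least $i$, so
$\|\tau^k\|\leq\epsilon_i$ for $k\geq2^i$. We can therefore arrange that
$C_n\|\tau^{n-n_0}\|\leq2^{-n}$ for all $n>n_0$.

Substitute $\tau$ for $T$. Since $\tau$ commutes with $\N$, both
$X_n\tau^n$ and $f(X^{(n)})-a$ have norm at most $2^{-n}$ on the range of
$p_n$. Thus $X^{(n)}$ converges in measure, and $f$ takes the value $a$ at
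the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}\textup{(a)}]
By Theorem~\ref{thm:trans} and Lemma~\ref{lem:split}, it suffices to attain
$\lambda+J_j\in M_j(\U(\M))$ for $\lambda\in L^0$. We do this for every
nonconstant $f$. Let $\K_0\subset\C$ be a countable algebraically closed
field containing the coefficients of $f$. After a countable central
splitting, $\lambda$ is either a constant in $\K_0$ or avoids $\K_0$ almost
everywhere. In both cases $\K_0(\lambda)$ is a subfield of $L^0$.

An embedding of a countable field $F$ into $L^0$ extends to every countable
extension of $F$. For a simple algebraic extension, choose a measurable
root of the minimal polynomial. For a simple transcendental extension,
choose a complex number at which each nonzero polynomial over $F$ is almost
everywhere nonzero; only countably many numbers are excluded.

Apply Proposition~\ref{prop:formal} over the algebraic closure of
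$\K_0(\lambda)$, and embed $E$ into $L^0$ over $\K_0(\lambda)$. Write
$\M=M_e(\M_0)$ and choose commuting unital hyperfinite $\mathrm{II}_1$
subfactors $\R_1,\R_2\subseteq\M_0$. By \cite{TW}, the algebra $\U(\R_1)$
contains $x,y$ with $yx-xy=1$. So $M_{ej}(A_1(E))$ maps into the operators
affiliated with $\R_2'\cap M_{ej}(\M_0)$. By Lemma~\ref{lem:sum},
$\lambda+J_{ej}^e$ is a value of $f$. It is similar to
$\lambda+J_j\otimes I_e$, which is the required element.
\end{proof}

For part (b) we use the singular numbers
$\mu_\epsilon(x)=\inf\{\|xe\|:\tr(1-e)\leq\epsilon\}$, where $e$ runs
through projections. By \cite{FKo}, $\mu_{\epsilon+\epsilon'}$ of a sum or
product is at most the sum or product of $\mu_\epsilon$ and
$\mu_{\epsilon'}$ of its two terms. Also, $x_j\to0$ in measure if and only
if $\mu_\epsilon(x_j)\to0$ for all $\epsilon>0$. The Fuglede--Kadison
determinant $\exp\int_0^1\log\mu_s(x)\,ds$ is multiplicative on invertible
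bounded operators and is at most the spectral radius \cite{FK}.

\begin{proof}[Proof of Theorem~\ref{thm:aff}\textup{(b)}]
It suffices to show that $p(\U(\M))$ is meagre for monic $p=\sum p_kt^k$ of
degree $m\geq2$. The space $\U(\M)$ is Polish. The nonunits form a meagre
set: the units are dense, and a sequence whose kernels have trace at least
$1/n$ cannot converge to a unit. If $p'(b)$ is not a unit, then
$p(b)-p(\beta)$ is a nonunit for some zero $\beta$ of $p'$. By the
Lindel\"of property, it is therefore enough to prove that every $b_0$ with
$p'(b_0)$ invertible has a neighborhood $B$ with $p(B)$ nowhere dense.

Put $\epsilon=1/(3m(4m+1))$ and
$q(b,b')=\sum_kp_k\sum_{i+l=k-1}b^i(b')^l$. Choose an open $B\ni b_0$ such
that $\mu_\epsilon(1-q(b,b')p'(b_0)^{-1})<1/2$ for all $b,b'\in B$. Then
$q(b,b')p'(b_0)^{-1}$ differs in rank at most $\epsilon$ from an operator
whose inverse has norm at most $2$. With
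$\kappa_0=2\mu_\epsilon(p'(b_0)^{-1})$, it follows that
\begin{equation}\label{eq:lower}
 \mu_{4\epsilon}(x)\leq\kappa_0\,\mu_{2\epsilon}(xq(b,b'))
 \qquad(x\in\U(\M),\ b,b'\in B).
\end{equation}

\emph{A dense set.} Consider the operators $b_*=g(\sum\beta_ie_i)g^{-1}$,
where $g$ is invertible in $\M$, the $e_i$ are finitely many projections
with sum $1$, and the numbers $p(\beta_i)$ are distinct. They are dense in
$\U(\M)$. Indeed, by Lemmas~\ref{lem:cyclic} and~\ref{lem:split}, every
operator is a limit of finite direct sums of complex matrices, taken with
respect to algebraic matrix units. These are limits of linear combinations
of orthogonal idempotents. Such idempotents are simultaneously conjugate to
projections by a unit $g$ of $\U(\M)$. Truncating $|g|$ above and below,
and perturbing the $\beta_i$, proves density. So it suffices to show, for
each such $b_*\in B$, that $p(b_*)$ is a limit of points outside
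$\overline{p(B)}$.

\emph{The perturbation.} In each $e_i\M e_i$ choose a unital $*$-subalgebra
$M_n(\C)$, and let $w_i$ be its cyclic shift with weights
$1,\ldots,1,\theta^n$. For $0<\delta,\theta\leq1$ and $n\geq1/\epsilon$, put
\[
 w=g\Bigl(\sum_iw_i\Bigr)g^{-1},\qquad a=p(b_*)+\delta w^{-1}.
\]
Below, $\kappa_1,\kappa_2,\kappa_3$ do not depend on $n,\delta,\theta$. We
have $\|w\|\leq\kappa_1$ and $\mu_{1/n}(w^{-1})\leq\kappa_1$. Hence
$a\to p(b_*)$ as $\delta\to0$ and $n\to\infty$, uniformly in $\theta$.

Given $n$ and $\delta$, take $\theta$ so small that the numbers
$p(\beta_i)+\delta/(\theta\zeta)$, where $\zeta^n=1$, are distinct. Then
$b_*=\phi(a)$ and $w=\psi(a)$ for some $\phi,\psi\in\C[y]$. Put
$V(b)=(1,b,\ldots,b^{m-1})^{\mathsf T}$, and let $C(y)$ be the companion
matrix of $p(t)-y$, arranged so that $C(p(b))V(b)=V(b)b$. Define
\[
 \Gamma(y)=(C(y)-\phi(y))^m\psi(y)\in M_m(\C[y]).
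\]
The entries of $C(y)^k$ have degree at most one for $k\leq m$, and
$aw=p(b_*)w+\delta$. Hence $\|\Gamma(a)\|\leq\kappa_2$. The operator
$\Gamma(a)$ is algebraic. Its eigenvalues are the numbers
$(\xi-\beta_i)^m\theta\zeta$ with $p(\xi)=p(\beta_i)+\delta/(\theta\zeta)$,
and they tend to $\delta$ as $\theta\to0$. Fix $\theta$ so that they all
have modulus at least $\delta/2$.

\emph{The determinant estimate.} Suppose that $a_j=p(b_j)\to a$ with
$b_j\in B$. The operators $b_j'=\phi(a_j)$ commute with $b_j$ and converge
to $b_*$, so they eventually lie in $B$. Moreover,
\[
 (b_j-b_j')\,q(b_j,b_j')=a_j-p(b_j')\longrightarrow\delta w^{-1}.
\]
By \eqref{eq:lower},
$\mu_{4\epsilon}(b_j-b_j')\leq2\kappa_0\kappa_1\delta$ for large $j$.
Therefore $\gamma_j=(b_j-b_j')^m\psi(a_j)$ satisfies
$\mu_{1/(3m)}(\gamma_j)<\kappa_3\delta^m$ for large $j$.

Give $M_m(\M)$ the trace $\Tr$ with $\Tr(1)=m$ induced by $\tr$. The range
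projection $P_j$ of $V(b_j)$ has $\Tr(P_j)=1$. Since
$\Gamma(a_j)V(b_j)=V(b_j)\gamma_j$ and $\gamma_j$ commutes with $b_j$,
\[
 P_j\Gamma(a_j)P_j=\Gamma(a_j)P_j=\diag(\gamma_j,\ldots,\gamma_j)P_j.
\]
So there are projections $Q_j\leq P_j$ with $\Tr(Q_j)\geq2/3$ and
$\|\Gamma(a_j)Q_j\|\leq\kappa_3\delta^m$. Let $P,Q$ be the classes of these
sequences in a tracial ultrapower of $M_m(\M)$. Since
$\Gamma(a_j)\to\Gamma(a)$ in measure, $P$ is invariant under $\Gamma(a)$
and $\|\Gamma(a)Q\|\leq\kappa_3\delta^m$. In the corner determined by $P$,
the operator $\Gamma(a)P$ satisfies the minimal polynomial of $\Gamma(a)$.
Its inverse thus has spectral radius at most $2/\delta$. Estimating its
determinant from both sides gives
\[
 \delta/2\leq\kappa_2^{1/3}(\kappa_3\delta^m)^{2/3}.
\]
As $2m/3>1$, this fails for all small $\delta$. For those $\delta$ we have
$a\notin\overline{p(B)}$, as required.
\end{proof}

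\begin{remark}
Separability cannot be omitted from Theorem~\ref{thm:aff}(b). An operator
affiliated with an ultrapower $\R^\omega$ of the hyperfinite
$\mathrm{II}_1$ factor commutes with a unital copy of $M_m(\C)$ for every
$m$. Companion matrices then show that every nonconstant univariate
polynomial is surjective on $\U(\R^\omega)$. Every nonconstant $f$ is a
polynomial in a noncomposite one, so it too is surjective there, by
Theorem~\ref{thm:aff}(a).
\end{remark}

\end{document}
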